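\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Syst}{\mathrm{Syst}^{\mathrm{irred}}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\PGL}{\mathrm{PGL}(2,\mathbb C)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Differential systems determined by their monodromy]{A very general differential system is determined by its monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
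Let $G$ be a connected complex reductive group. Biswas and Dumitrescu proved that the monodromy map for holomorphic connections on the trivial principal $G$--bundle, over a varying compact Riemann surface of genus at least two, is generically immersive if $\dim G\geq 3$. We prove a global theorem for $\dim G\geq 4$. If $G$ is not abelian, then on every marked Riemann surface the monodromy of a very general such connection determines both the marked surface and the connection. If $G$ is a torus, it determines the period matrix. The bound on the dimension is sharp, and ``very general'' cannot be replaced by ``general''.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

This paper is about the fibers of the monodromy map for holomorphic differential systems on compact Riemann surfaces. Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\geq 2$, with fundamental group $\Gamma$ and Teichm\"uller space $\T$, and $G$ is a connected complex reductive group with Lie algebra $\g$. For $X\in\T$ we write
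$$
H_X\,:=\,H^0(X,K_X)\,\subset\, H^1(\Sigma,\C).
$$
Thus $H_X=H_Y$ means that $X$ and $Y$ have the same period matrix.

A \emph{differential system} is a pair $(X,\delta)$ with $X\in\T$ and $\delta\in H_X\otimes\g$. It defines the flat connection $d+\delta$ on $X\times G$. The system is \emph{irreducible} if its monodromy lies in no proper parabolic subgroup. Let $\Syst$ be the space of irreducible systems modulo the adjoint action of $G$, and let $\Xi^{\rm irred}$ be the space of conjugacy classes of irreducible homomorphisms $\Gamma\to G$. Taking monodromy gives a holomorphic map
\begin{equation}\label{mon}
\Mon\,:\,\Syst\,\longrightarrow\,\Xi^{\rm irred}.
\end{equation}

Biswas and Dumitrescu \cite[Theorem 1.1]{BD} showed that $\Mon$ is generically an immersion when $\dim G\geq 3$. This is an infinitesimal Torelli theorem. It leaves open whether the same monodromy occurs again at some distant point of $\T$. We answer this question for very general systems.

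Call a subset of a complex manifold \emph{thin} if it is contained in a countable union of locally closed complex submanifolds of positive codimension. A property holds for a \emph{very general} point if it holds outside a thin set. Our main result is the following (it is proved in Section \ref{se6}).

\begin{theorem}\label{main}
Assume that $\dim G\geq 4$, and let $X$ be any point of $\T$. For a very general $\delta\in H_X\otimes\g$, the system $(X,\delta)$ is irreducible and the following statements hold.
\begin{enumerate}
\item If $G$ is not abelian, then
$$
\Mon^{-1}\big(\Mon(X,\delta)\big)\,=\,\{(X,\delta)\}.
$$
\item If $G$ is a torus, then
$$
\Mon^{-1}\big(\Mon(X,\delta)\big)\,=\,\{(Y,\delta)\,\mid\, Y\in\T,\ H_Y=H_X\}.
$$
\end{enumerate}
The same conclusions hold for a very general pair $(X,\delta)$.
\end{theorem}

By the classical Torelli theorem, all the surfaces $Y$ in (2) are isomorphic to $X$. In particular, the periods of four very general holomorphic one-forms determine the Riemann surface. Theorem \ref{main} implies generic immersivity for $\dim G\geq4$, and its proof does not use that result. It also covers hyperelliptic surfaces of genus at least three, which are excluded in \cite[Theorem 5.3]{BD}.

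The only nonabelian groups left out are $\SL$ and $\PGL$, and for them (1) fails on a nonempty open set. Moreover, the exceptional $\delta$ are never contained in a proper closed analytic subset. Both facts are proved in Proposition \ref{sharp}.

The earlier results on the fibers of \eqref{mon} mostly concern its derivative. Calsamiglia, Deroin, Heu and Loray \cite{CDHL}, motivated by a question of Ghys on curves in compact quotients of $\SL$, proved that $\Mon$ is a local biholomorphism for $G=\SL$ and $g=2$. Markovi\'c and To\v{s}i\'c \cite{MT} found its critical locus for $\SL$ in every genus. Logarithmic systems are treated in \cite{ABDH}, and pairs and triples of abelian differentials in \cite{De}. On the global side, Lin and Markovi\'c \cite{LM} showed that for $\SL$ the fiber over every discrete faithful representation is infinite. A Torelli theorem of another kind, whose input is a whole Tannakian category of connections, is proved in \cite{BDHHS}.

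We now outline the proof. In Section \ref{se2} we show that the monodromies of the systems on a fixed surface form a closed submanifold of $\mathrm{Hom}(\Gamma,G)$. We also recall that the pull-back of Goldman's symplectic form is governed by the quadratic differential of a system; this identity is an important tool in \cite{LM} as well. Suppose that all systems in an open subset of $H_X\otimes\g$ share their monodromy with systems on surfaces $Y$ moving in a family $B$. The two facts imply that, on these surfaces $Y$, a whole component of an intersection of quadrics consists of systems whose monodromy occurs on $X$. This component is invariant under the orthogonal group $\mathrm{SO}(\g)$, which is in general much larger than the adjoint group. In Section \ref{se4} we use this symmetry to prove $\dim B\geq 4r$, where $r$ is the codimension of $H_X\cap H_Y$ in $H_Y$. An estimate for products of one-forms, established in Section \ref{se3}, gives $\dim B<4r$ unless $r=0$. So $H_Y=H_X$. Finally, Section \ref{se5} recovers the marking from the growth of the monodromy along a line of $\mathfrak{sl}(2,\C)$--systems.

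\section{Representations realized on a fixed Riemann surface}\label{se2}

In this section we describe the set of monodromies of the systems on one surface, and its position with respect to the symplectic form.

Put $n=\dim G$, $R=\mathrm{Hom}(\Gamma,G)\subset G^{2g}$ and $V_Y=H_Y\otimes\g$. The spaces $V_Y$ form a holomorphic vector bundle $\mathcal V$ over $\T$. We say that $\rho\in R$ is \emph{realized on} $Y$ if there is a holomorphic map $f:\widetilde Y\to G$ on the universal cover such that $f(\gamma y)=\rho(\gamma)f(y)$ for all $\gamma\in\Gamma$. The set $R_Y$ of these $\rho$ is invariant under conjugation.

Fix $y_0\in\widetilde Y$. For $\delta\in V_Y$, the solution of $f^{-1}df=\delta$ with $f(y_0)=1$ is equivariant for a homomorphism $m_Y(\delta)$, the monodromy of $d+\delta$. The map $m_Y:V_Y\to R$ commutes with conjugation and has image $R_Y$. Over a small open subset of $\T$ the point $y_0$ can be chosen holomorphically, and the $m_Y$ then combine into a holomorphic map $m$ from $\mathcal V$ to $R$. We use $m$ only over such open subsets.

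\begin{remark}\label{subgroup}
Let $L\subset G$ be a reductive algebraic subgroup. If $\rho\in R_Y$ takes values in $L$, then it is realized on $Y$ as a homomorphism to $L$. Indeed, $f$ induces a map from $Y$ to the affine variety $L\backslash G$, and this map is constant.
\end{remark}

The next proposition is an instance of Simpson's question on the closedness of Lagrangian leaves \cite{Si2}. For leaves attached to stable Higgs bundles, closedness was proved by Dimakis and Schulz \cite{DS} in rank two and by Hu \cite{Hu} in every rank. The trivial bundle is not stable, so we give a proof.

\begin{proposition}\label{closed}
The map $m_Y:V_Y\to R$ is a closed holomorphic embedding.
\end{proposition}

\begin{proof}
By Remark \ref{subgroup} we may assume that $G=\mathrm{GL}(k,\C)$. Let $E_\rho$ be the flat bundle on $Y$ given by $\rho$, so that $\rho\in R_Y$ if and only if $E_\rho$ is holomorphically trivial. Fix a line bundle $\xi$ on $Y$ of degree $g-1$ with $H^0(\xi)=0$. Consider the closed analytic sets
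$$
A=\{\rho\,\mid\, h^0(E_\rho)\geq k\},\qquad A'=\{\rho\,\mid\, H^0(E_\rho\otimes\xi)\neq 0\}.
$$
Since $H^0(\xi(y))\neq0$ for all $y\in Y$, a nonzero section of $E_\rho$ has no zeros when $\rho\notin A'$. Hence $R_Y=A\setminus A'$. By Grauert's base change theorem, the frame of $E_\rho$ normalized at $y_0$ depends holomorphically on $\rho\in R_Y$. So $m_Y$ is a biholomorphism onto $R_Y$.

It remains to see that $R_Y$ is closed. By curve selection, it suffices to take a holomorphic disc $(\rho_t)_{t\in\Delta}$ in $A$ with $\rho_t=m_Y(\delta_t)$ for $t\neq0$, and to show that $\rho_0\notin A'$. The $E_{\rho_t}$ form a bundle on $Y\times\Delta$, trivialized for $t\neq 0$ by the normalized frames. Gluing it to the trivial bundle on $Y\times(\PP^1\setminus\{0\})$ gives a holomorphic bundle $\mathcal E$ on $Y\times\PP^1$.

Let $\psi$ be a smooth function with compact support in $\Delta$, equal to $1$ near $0$. The flat connections $D_t=d+\psi(t)\delta_t$ on $Y\times\{t\}$ extend smoothly to $t=0$. Choose a smooth connection on $\mathcal E$ which restricts to them. Its curvature $\Theta$ vanishes on each $Y\times\{t\}$. For $t\neq0$, the mixed components of $\Theta$ differ by $D_t$--exact forms from $\partial_t(\psi\delta_t)$ and $\partial_{\bar t}(\psi\delta_t)$. These two forms on $Y$ are $D_t$--closed and of type $(1,0)$. By Stokes' theorem, the fiber integral $\int_Y\tr(\Theta\wedge\Theta)$ vanishes. Therefore $\mathrm{ch}_2(\mathcal E)=0$.

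Since $\deg\xi=g-1$ and $\deg E_{\rho_t}=0$, the Riemann--Roch theorem gives
$$
\chi(Y\times\PP^1,\mathcal E\otimes\xi)=\mathrm{ch}_2(\mathcal E)=0 .
$$
Let $p$ be the projection to $\PP^1$. Then $p_*(\mathcal E\otimes\xi)=0$, and $R^1p_*(\mathcal E\otimes\xi)$ is supported at $0$. So the length of the latter sheaf is $-\chi=0$. Consequently $h^0(E_{\rho_0}\otimes\xi)=h^1(E_{\rho_0}\otimes\xi)=0$.
\end{proof}

Let $\beta$ be an invariant symmetric bilinear form on $\g$. For $\delta\in V_Y$ put
$$
\Phi_\beta(\delta)=\beta(\delta,\delta)\,\in\, H^0(Y,K_Y^2)=T_Y^*\T .
$$
Define a holomorphic one-form $\vartheta_\beta$ on $\mathcal V$ as follows: on a tangent vector at $(Y,\delta)$ lying over $\mu\in T_Y\T$, its value is $\mu(\Phi_\beta(\delta))$. The Zariski tangent space of $R$ at $\rho$ lies in the space of cocycles $Z^1(\Gamma,\g_\rho)$. The cup product on $H^1(\Gamma,\g_\rho)$, combined with $\beta$, gives Goldman's two-form $\sigma_\beta$ on $R$ \cite{Go}. The following facts are known; compare \cite[Section 8]{LM}.

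\begin{lemma}\label{sympl}\mbox{}
\begin{enumerate}
\item The form $m^*\sigma_\beta$ is a nonzero constant multiple of $d\vartheta_\beta$. In particular, $\sigma_\beta$ vanishes on every $R_Y$.
\item If $\beta$ is nondegenerate, a holomorphic map from a manifold to $R$ which pulls $\sigma_\beta$ back to zero has rank at most $ng$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Trivialize the universal curve smoothly, so that a system becomes a $\g$--valued one-form $\delta$ on $\Sigma$. A variation $\dot\delta$ represents the variation of the monodromy in $H^1(\Gamma,\g_\rho)$, up to sign. Hence $m^*\sigma_\beta$ is given by $\int_\Sigma\beta(\dot\delta_1\wedge\dot\delta_2)$, which is half the differential of the one-form $\int_\Sigma\beta(\delta\wedge\dot\delta)$. We have $\dot\delta^{0,1}=\mu\delta$, where $\mu$ is the Beltrami differential of the variation. So this one-form is a nonzero constant multiple of $\vartheta_\beta$. This proves (1).

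For (2), put $h=\dim H^0(\Gamma,\g_\rho)$. The coboundaries have dimension $n-h$, and $H^1(\Gamma,\g_\rho)$ is symplectic of dimension $(2g-2)n+2h$. So an isotropic space of cocycles has dimension at most $(n-h)+(g-1)n+h=ng$.
\end{proof}

\begin{remark}\label{strata}
Consider a holomorphic map from a second countable analytic space to a connected manifold. The source is a countable union of connected submanifolds on each of which the map has constant rank. Hence either the image is thin, or the map has a holomorphic section over a nonempty open set.
\end{remark}

\section{Products of holomorphic one-forms in families}\label{se3}

In this section we prove the results on algebraic curves that will be needed. The classical theorems used here can be found in \cite[Chapter III]{ACGH}.

For a subspace $J\subset H_Y$, let $J^2\subset H^0(Y,K_Y^2)$ be the span of the products of its elements, and let $(J^2)^\perp\subset T_Y\T$ be the annihilator of $J^2$. Each $\mu\in T_Y\T$ gives a symmetric bilinear form $(x,y)\mapsto\mu(xy)$ on $H_Y$. By the rank and the kernel of $\mu$ we mean those of this form.

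By a \emph{family} we mean a nonempty connected locally closed complex submanifold $B\subset\T$ whose points are either all hyperelliptic or all non-hyperelliptic. Every nonempty submanifold has an open subset which is a family. For $Y\in B$ we have
\begin{equation}\label{noether}
T_YB\cap(H_Y^2)^\perp=0 .
\end{equation}
In the non-hyperelliptic case this is Max Noether's theorem. In the hyperelliptic case, $T_YB$ is fixed by the involution and $H_Y^2$ is the space of all invariant quadratic differentials.

\begin{lemma}\label{estimate}
Let $B$ be a family, and let $J_Y\subset H_Y$ be subspaces of codimension $r\geq1$ depending holomorphically on $Y\in B$. Then for some $Y\in B$,
$$
a\,:=\,\dim\big(T_YB\cap(J_Y^2)^\perp\big)\,<\,4r .
$$
\end{lemma}

\begin{proof}
Write $J=J_Y$ and $w=\dim J=g-r$. The case $w=0$ is clear. Otherwise, comparing orders of vanishing at a point gives $\dim J^2\geq 2w-1$. Thus $a\leq 3g-2-2w$, which is less than $4r$ if $2w<g+2$. So assume that $2w\geq g+2$. Then $g\geq4$ and $w\geq3$.

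Let $e$ be the degree of the image of $Y$ in $\PP(J^*)$, let $Z$ be the normalization of this image, and let $k$ be the degree of $\pi:Y\to Z$. We have
\begin{equation}\label{degrees}
ke\leq 2g-2,\qquad e\geq w-1\geq g/2 ,
\end{equation}
so $k\leq3$. If $k=1$, then $e\geq 2w-2$ by Clifford's theorem. Castelnuovo's estimate gives $\dim J^2\geq w+\min(e,2w-3)=3w-3$, and hence $a\leq 3r$.

We may now assume, after shrinking $B$, that the maps $\pi$ form a holomorphic family of coverings of degree $k\in\{2,3\}$ with constant ramification type. Let $h$ be the genus of $Z$ and $D\subset Z$ the set of branch points. A vector in $T_YB$ is represented by the pull-back of a Beltrami differential on $Z$. It therefore annihilates the kernel of the trace map
$$
\Tr\,:\,H^0(Y,K_Y^2)\,\longrightarrow\, H^0(Z,K_Z^2(D)).
$$
Consequently,
\begin{equation}\label{trace}
a\,\leq\,\mathrm{rank}(\Tr)-\dim\Tr(J^2),\qquad \mathrm{rank}(\Tr)\leq 3h-3+\#D .
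\end{equation}
By the Riemann--Hurwitz formula, $3h-3+\#D$ is at most $2g-1$ for $k=2$, and at most $2g+1$ for $k=3$. Take $0\neq s\in J$, and note that $J\subset s\cdot\C(Z)$.

First suppose that $\Tr(s^2)\neq0$. Then $\Tr$ is injective on $J^2$. So $a\leq2r$ for $k=2$, and $a\leq 2r+2$ for $k=3$. Only the case $k=3$, $r=1$ remains. There \eqref{degrees} forces $g=4$ and $e=2$, and $J$ has no base points. We can thus choose $s$ and a coordinate $x$ on $Z=\PP^1$ such that $J$ is spanned by $s,\,sx,\,sx^2$, and the divisor of $s$ is $2\pi^*(\infty)$. Then $s\,dx$ is a nonzero holomorphic quadratic differential on $Y$. Its trace $\Tr(s)\,dx$ vanishes, because $\Tr(s)$ is a holomorphic one-form on $\PP^1$. So $\mathrm{rank}(\Tr)\leq8$, and $a\leq 8-5=3$.

Next suppose that $\Tr(s^2)=0$. If $\Tr(s)\neq0$, then the trace embeds $J$ in $H^0(Z,K_Z)$. This gives $w\leq h\leq(g+1)/2$, contrary to our assumption. So $\Tr(s)=\Tr(s^2)=0$, which is impossible for $k=2$. For $k=3$, it shows that the quotient of $s$ by a meromorphic one-form on $Z$ is a function outside $\C(Z)$ whose cube lies in $\C(Z)$. Hence $\pi$ is a cyclic covering, and $3h-3+\#D=g-1$. From \eqref{degrees} we get $r\geq(g-1)/3$. Thus $a\leq g-1\leq3r$.
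\end{proof}

\begin{lemma}\label{irred}
Assume that $n\geq8$ and that $\beta$ is nondegenerate. Every family $B$, of dimension $v$, contains a point $Y$ such that all fibers of the map
$$
V_Y\,\longrightarrow\, T^*_YB,\qquad \delta\,\longmapsto\,\Phi_\beta(\delta)|_{T_YB}
$$
are irreducible of dimension $ng-v$.
\end{lemma}

\begin{proof}
For each $r\geq1$, decompose $\{\mu\in TB\mid\mathrm{rank}\,\mu=r\}$ as in Remark \ref{strata}, with respect to the projection to $B$. On a piece which is submersive over $B$, take a local section $\mu(Y)$ and put $J_Y=\ker\mu(Y)$. A tangent vector to the locus of forms of rank $r$ vanishes on the kernel of the form. So the tangent space at $\mu(Y)$ to the fiber of this piece lies in $T_YB\cap(J_Y^2)^\perp$. By Lemma \ref{estimate}, the fibers of the piece have dimension less than $4r$. Choose $Y$ outside the images of all the other pieces, and put $T=T_YB$. Then the elements of rank $r$ in $T$ form a set of dimension less than $4r$ for every $r\geq1$. By \eqref{noether}, only $0$ has rank zero.

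In suitable coordinates on $\g$,
$$
\Phi_\beta(\delta)=x_1y_1+\dots+x_4y_4+z_1^2+\dots+z_{n-8}^2,\qquad x_j,y_j,z_j\in H_Y .
$$
For $x=(x_1,\dots,x_4)$, let $k(x)$ be the dimension of the space of $\mu\in T$ whose kernel contains all the $x_j$. This is the corank of the linear map $y\mapsto\sum x_jy_j|_T$. The pairs $(x,\mu)$ of this kind with $\mu\neq0$ form a set of dimension less than $\max_r\,(4r+4(g-r))=4g$. So for $k\geq1$ the locus $\{k(x)=k\}$ has dimension less than $4g-k$.

Now take a fiber of the map in the lemma. Its part over this locus has dimension less than
$$
(4g-k)+(4g-v+k)+(n-8)g\,=\,ng-v .
$$
Its part over $\{k(x)=0\}$ is an affine bundle over a nonempty Zariski open set of pairs $(x,z)$, so it is irreducible of dimension $ng-v$. Every component of the fiber has dimension at least $ng-v$, and the lemma follows.
\end{proof}

\begin{lemma}\label{four}
Every $q\in H_Y^2$ can be written as $x_1y_1+x_2y_2$ with $x_j,y_j\in H_Y$.
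\end{lemma}

\begin{proof}
If $Y$ is hyperelliptic, then $H_Y$ and $H^2_Y$ are the spaces of binary forms of degrees $g-1$ and $2g-2$, and $q$ is a single product.

Otherwise take a general $x_1\in H_Y$. It has $2g-2$ simple zeros. By the general position theorem, a one-form which is not a multiple of $x_1$ vanishes at no more than $g-2$ of them. Hence the multiplication
$$
(H_Y/\C x_1)\times(H_Y/\C x_1)\,\longrightarrow\, H^0(Y,K_Y^2)/x_1H_Y
$$
has no zero divisors. It induces a morphism $\PP^{g-2}\times\PP^{g-2}\to\PP^{2g-4}$, which is finite because $\mathcal O(1,1)$ is ample. So it is surjective.
\end{proof}

\section{Recovering the period matrix}\label{se4}

In this section we assume that $n\geq4$, and we prove the central step of Theorem \ref{main}.

\begin{proposition}\label{periods}
Let $U\subset V_X$ be a nonempty open set, and let
$$
F\,:\,U\longrightarrow\mathcal V,\qquad \delta\longmapsto(Y(\delta),\,\delta')
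$$
be a holomorphic map with $m\circ F=m_X$. Then, after shrinking $U$, the point $Y=Y(\delta)$ is independent of $\delta$, and $H_Y=H_X$.
\end{proposition}

\begin{proof}
Shrink $U$ so that $\delta\mapsto Y(\delta)$ is a submersion with connected fibers onto a family $B$, and so that
$$
I_Y\,:=\,H_X\cap H_Y
$$
has constant dimension $g-r$ for $Y\in B$. Put $v=\dim B$. We must show that $r=v=0$.

\medskip
\emph{Step 1: enlarging $F(U)$.} Let $\beta$ be any nondegenerate invariant form. By Lemma \ref{sympl}(1), the form $F^*\vartheta_\beta$ is closed. It vanishes on the fibers of $U\to B$, so it is the pull-back of a closed one-form $c$ on $B$. Thus $F(U)$ lies in
$$
\mathcal N=\big\{(Y,\eta)\in\mathcal V\,\mid\, Y\in B,\ \ \Phi_\beta(\eta)|_{T_YB}=c_Y\big\}.
$$
Let $N$ be an irreducible component of $\mathcal N$ containing $F(U)$. Since $\mathcal N$ is cut out of $\mathcal V|_B$ by $v$ equations, we have $\dim N\geq ng$. So each fiber $N_Y\subset V_Y$ is a nonempty closed analytic set whose components have codimension at most $v$. The connected group $\mathrm{SO}(\g,\beta)$ preserves $\mathcal N$, and hence it preserves $N$. We claim that
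\begin{equation}\label{saturate}
m(N)\,\subset\, R_X .
\end{equation}

Let $\widetilde N\to N$ be a resolution of singularities and $\widetilde m:\widetilde N\to R$ the induced map. By Remark \ref{strata}, $F$ lifts to a map $\widetilde F:U'\to\widetilde N$ on some nonempty open set $U'\subset U$. On $\widetilde N$ the form $\vartheta_\beta$ is the pull-back of $c$, so it is closed. By Lemma \ref{sympl}, the rank of $\widetilde m$ is at most $ng$. On the other hand, $\widetilde m\circ\widetilde F=m_X$ is an immersion of a manifold of dimension $ng$. By the constant rank theorem, $\widetilde m$ maps a neighborhood of a point of $\widetilde F(U')$ into $R_X$. Now $R_X$ is a closed analytic set by Proposition \ref{closed}, and $\widetilde N$ is connected. This proves \eqref{saturate}.

\medskip
\emph{Step 2: passing to a subgroup with a character.} From now on $\beta$ is the trace form of a faithful representation of $G$. It is nondegenerate on the Lie algebra of every reductive algebraic subgroup. We will find $Y\in B$ and a connected reductive subgroup $L\subset G$, with a nontrivial character and with Lie algebra $\mathfrak l$ of dimension $\ell\geq4$, such that
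\begin{equation}\label{meet}
N_Y\cap(H_Y\otimes\mathfrak l)\,\neq\,\emptyset .
\end{equation}
If $G$ is not semisimple, take $L=G$. If $G$ is semisimple, its rank is at least two. Choose a root $\alpha$, and let $L$ be generated by the corresponding three dimensional simple subgroup and a one dimensional subtorus of $\ker\alpha$. Then $\ell=4$. There are two cases: either $n\geq8$, or $\g=\mathfrak{sl}(2,\C)\oplus\mathfrak{sl}(2,\C)$.

If $n\geq8$, take $Y$ as in Lemma \ref{irred}. Then $N_Y$ is the whole fiber of $\mathcal N$ over $Y$. By \eqref{noether}, $c_Y$ is the restriction of some $q\in H_Y^2$. By Lemma \ref{four}, $q=\Phi_\beta(\eta)$ for some $\eta\in H_Y\otimes\mathfrak l$. So \eqref{meet} holds.

If $\g=\mathfrak{sl}(2,\C)\oplus\mathfrak{sl}(2,\C)$, there is a nondegenerate invariant form $\beta_1$ which is not proportional to $\beta$. Consider the map
$$
\mathrm{SO}(\g,\beta)\times U\,\longrightarrow\, N,\qquad (a,\delta)\longmapsto(Y(\delta),\,a\delta').
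$$
By \eqref{saturate} and Lemma \ref{sympl}(1), it pulls $\vartheta_{\beta_1}$ back to a closed form, which therefore comes from $B$. Fix $\delta$ and $\mu\in T_{Y(\delta)}B$, and put $\tau=\mu(\delta'\otimes\delta')\in\mathrm{Sym}^2\g$. We have just shown that $\beta_1(a\tau)$ does not depend on $a$. In the decomposition $\mathrm{Sym}^2\g=\C\beta^{-1}\oplus\ker\beta$, the second summand is a nontrivial irreducible $\mathrm{SO}(\g,\beta)$--module on which $\beta_1$ does not vanish. Hence $\tau\in\C\beta^{-1}$. Step 1 applies equally to $\beta_1$, so exchanging the two forms gives $\tau\in\C\beta_1^{-1}$. Thus $\tau=0$, and so $c=0$. It follows that $\mathcal N$ and $N$ are invariant under scaling. Therefore $0\in N_Y$ for all $Y$, and \eqref{meet} holds again.

\medskip
\emph{Step 3: comparing dimensions.} Let $P$ be an irreducible component of the set in \eqref{meet}. It is invariant under $\mathrm{SO}(\mathfrak l,\beta)$, and $\dim P\geq\ell g-v$. Let $\chi\in\mathfrak l^*$ be the differential of a nontrivial character of $L$. By \eqref{saturate} and Remark \ref{subgroup}, the monodromy of each $\eta\in P$ is realized on $X$ as a homomorphism to $L$. Hence
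$$
\chi(\eta)\,\in\, H_X+2\pi i\,H^1(\Sigma,\mathbb Z).
$$
As $P$ is connected, the class of $\chi(\eta)$ modulo $H_X$ is constant on $P$. In particular, $(\chi\circ a-\chi)(\eta)\in H_X$ for all $a\in\mathrm{SO}(\mathfrak l,\beta)$. The functionals $\chi\circ a-\chi$ span $\mathfrak l^*$, because $\mathfrak l^*$ is a nontrivial irreducible module. We conclude that $P\subset I_Y\otimes\mathfrak l$. Thus $\ell g-v\leq\ell(g-r)$, and so
\begin{equation}\label{lower}
v\,\geq\,4r .
\end{equation}

On the other hand, let $\omega$ be a local section of the bundle $(I_Y)_{Y\in B}$. Its cohomology class stays in the fixed isotropic subspace $H_X$. So its derivative $\dot\omega$ along any $\mu\in T_YB$ satisfies $\int_\Sigma\omega\wedge\dot\omega=0$. As in the proof of Lemma \ref{sympl}, this says that $\mu(\omega^2)=0$. Therefore
$$
T_YB\,\subset\,(I_Y^2)^\perp\qquad\text{for all }Y\in B .
$$
If $r\geq1$, Lemma \ref{estimate} gives $v<4r$, contradicting \eqref{lower}. So $r=0$, and then $v=0$ by \eqref{noether}.
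\end{proof}

\section{Lines of systems with $G=\SL$}\label{se5}

The period matrix does not detect the action of the Torelli group on $\T$. In this section we recover the marking from $\mathfrak{sl}(2,\C)$--systems.

\begin{proposition}\label{line}
Let $X,Y\in\T$, and let $\delta\in H_X\otimes\mathfrak{sl}(2,\C)$ be such that $q=-\det\delta$ has only simple zeros. Put $\rho_s=m_X(s\delta)$. If the projection of $\rho_s$ to $\PGL$ is realized on $Y$ for every $s\in\C$, then $Y=X$.
\end{proposition}

We first recall some facts on a nonzero holomorphic quadratic differential $q$. For $\varphi\in\mathbb R$, let $\mathcal F_\varphi(q)$ be the measured foliation defined by $|\re(e^{i\varphi}\sqrt q)|$. Suppose that a geodesic representative of a closed curve $\gamma$, for the flat metric $|q|$, consists of segments with periods $z_j$. Then its intersection number with this foliation is $\iota(\mathcal F_\varphi(q),\gamma)=\sum_j|\re(e^{i\varphi}z_j)|$. A \emph{cylinder curve} is a simple closed geodesic avoiding the zeros of $q$.
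\begin{enumerate}
\item[(a)] The angles $\varphi$ for which some cylinder curve is a leaf of $\mathcal F_\varphi(q)$ are dense \cite{Ma}.
\item[(b)] For almost every $\varphi$, the foliation $\mathcal F_\varphi(q)$ has no saddle connection and is uniquely ergodic \cite{KMS}. Any measured foliation having zero intersection with it is then a multiple of it \cite{Re}.
\item[(c)] The classes of $\mathcal F_0(q)$ and $\mathcal F_{\pi/2}(q)$ determine the underlying point of $\T$ \cite{GM}.
\end{enumerate}

A \emph{$\lambda$--connection} is an operator $\nabla:E\to E\otimes K$ with $\nabla(fu)=\lambda u\otimes df+f\nabla u$. All ours have structure group $\SL$. For $\lambda=0$ it is a Higgs field. For $\lambda\neq0$, its monodromy means that of the connection $\lambda^{-1}\nabla$. The next lemma is a weak form of the standard WKB estimate; see Mochizuki's appendix to \cite{BDHH}, and \cite[Section 4]{LM}.

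\begin{lemma}\label{wkb}
In a holomorphic family of $\lambda$--connections on a fixed surface, let $(E_j,\nabla_j,\lambda_j)$ converge to a Higgs bundle $(E,\theta,0)$. Assume that $\lambda_j\neq0$ and $|\lambda_j|/\lambda_j\to\zeta$. Let $\gamma$ be a smooth closed curve along which $\re(\zeta\sqrt{-\det\theta})$ vanishes nowhere. Then the monodromies $\rho_j$ satisfy
$$
|\lambda_j|\,\log|\tr\rho_j(\gamma)|\,\longrightarrow\,\int_\gamma\big|\re(\zeta\sqrt{-\det\theta})\big|\,>\,0 .
$$
\end{lemma}

\begin{proof}
Along $\gamma$ the eigenvalues of $\zeta\theta(\dot\gamma)$ are $\pm b$, where $b$ is periodic and $\re b>0$. Choose a periodic eigenframe and extend it to the nearby members of the family. Flat sections then satisfy
$$
\dot u=|\lambda_j|^{-1}\big(\mathrm{diag}(b,-b)+o(1)\big)u,
$$
uniformly along $\gamma$. For large $j$ this equation preserves the disc $\{|u_2|\leq|u_1|\}\subset\PP^1$, so the holonomy has an eigenvector in that disc. Along the corresponding solution, the derivative of $\log|u_1|$ is $|\lambda_j|^{-1}(\re b+o(1))$. This gives the size of one eigenvalue, and the other is its inverse.
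\end{proof}

We also need Simpson's compactification of the moduli space $M_{\rm dR}$ of flat $\SL$--connections on $Y$ \cite[Sections 4 and 11]{Si1}. Let $\mathcal R$ be the fine moduli space of framed semistable $\lambda$--connections on $Y$, with the Higgs bundles satisfying $\det\theta=0$ removed. Its quotient by change of frame and by scaling is a complete variety $\overline M$, and the image of $\{\lambda\neq0\}$ is the open subset $M_{\rm dR}$. Compact subsets of a quotient by a reductive group are images of compact sets \cite{Ne}. So we can fix a compact semialgebraic set $\mathcal K\subset\mathcal R$ which maps onto $\overline M$.

\begin{proof}[Proof of Proposition \ref{line}]
For each $s$ there is a character $\varepsilon:\Gamma\to\{\pm1\}$ such that $\varepsilon\rho_s$ is realized on $Y$. There are finitely many such characters, so by Proposition \ref{closed} one of them works for all $s$. Then $\varepsilon\rho_s=m_Y(\delta'_s)$ for an entire map $s\mapsto\delta'_s\in V_Y$. The sign will play no role, since we only use absolute values of traces.

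\medskip
\emph{Step 1: growth on $X$.} Write $\mathcal F_\varphi=\mathcal F_\varphi(q)$. For all but countably many $\varphi$, this foliation has no saddle connection or closed leaf. Fix such a $\varphi$, and take a geodesic representative of a homotopically nontrivial closed curve $\gamma$. The three leaves leaving a zero of $q$ bound three sectors of angle $\pi$. The geodesic enters and leaves the zero through different sectors, and these are adjacent. So it can be pushed off the zeros and smoothed to a curve transverse to $\mathcal F_\varphi$, without changing its transverse measure. Lemma \ref{wkb}, applied to $s^{-1}d+\delta$, gives
\begin{equation}\label{growth}
\lim_{t\to+\infty}\frac1t\log|\tr\rho_{te^{i\varphi}}(\gamma)|\,=\,\iota(\mathcal F_\varphi,\gamma)\,>\,0 .
\end{equation}
Also, Gr\"onwall's inequality gives $\log|\tr\rho_s(\gamma)|\leq C_\gamma(1+|s|)$ for all $s$.

\medskip
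\emph{Step 2: the family on $Y$ is algebraic.} Fix a norm on $V_Y$. For $\eta\in V_Y$, let $\|\eta\|_0$ be the infimum of the norms of the conjugates of $\eta$. Let $\Lambda(\eta)>0$ be the maximum of $|\lambda|$ over the points of $\mathcal K$ lying above $[d+\eta]\in\overline M$. Both functions are semialgebraic.

If $\Lambda(\eta)$ is bounded away from zero, then the class of $m_Y(\eta)$ stays in a compact subset of the character variety. By \cite{Ne}, a conjugate of $m_Y(\eta)$ then stays in a compact subset of $R$. By Proposition \ref{closed}, $\|\eta\|_0$ is bounded. So the semialgebraic function $t\mapsto\sup\{\Lambda(\eta)\mid\|\eta\|_0\geq t\}$ tends to zero at infinity, and it must do so at least as fast as some negative power of $t$. Hence there are constants $C,b>0$ with
\begin{equation}\label{loj}
\|\eta\|_0\,\leq\, C\big(1+\Lambda(\eta)^{-b}\big).
\end{equation}

We claim that $\Lambda(\delta'_s)^{-1}=O(|s|)$ as $s\to\infty$. Otherwise there are $s_j\to\infty$ and points of $\mathcal K$ above $[d+\delta'_{s_j}]$ whose parameters satisfy $\lambda_js_j\to0$. After passing to a subsequence, these points converge to a Higgs bundle with $\det\theta\neq0$, and $|\lambda_j|/\lambda_j$ converges. By (a), some cylinder curve $\gamma$ of $-\det\theta$ satisfies the hypothesis of Lemma \ref{wkb}. Then $\log|\tr\rho_{s_j}(\gamma)|$ grows like $|\lambda_j|^{-1}$. This contradicts the upper bound in Step 1, and proves the claim.

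By the claim and \eqref{loj}, every invariant polynomial evaluated at $\delta'_s$ is an entire function of polynomial growth, hence a polynomial in $s$. The morphism $V_Y\to M_{\rm dR}$ factors through $V_Y/\!\!/\SL$. So $s\mapsto[d+\delta'_s]$ is algebraic, and it extends to a morphism $\PP^1\to\overline M$.

\medskip
\emph{Step 3: growth on $Y$.} Since $\mathcal K$ is compact, some point of $\PP^1\times_{\overline M}\mathcal R$ with $s=\infty$ is a limit of points with $s\neq\infty$. Curve selection gives a holomorphic arc $u\mapsto(E_u,\nabla_u,\lambda(u))$ in $\mathcal R$, lying over $s=u^{-p}$ for some integer $p\geq1$. The traces in \eqref{growth} are unbounded, so $\lambda(0)=0$. After scaling we may assume that $\lambda(u)=u^k$ with $k\geq1$. Put $q'=-\det\nabla_0\neq0$ and $\mathcal F'_\varphi=\mathcal F_\varphi(q')$.

Let $\gamma$ be a cylinder curve of $q'$. For all but countably many $\varphi$, Lemma \ref{wkb} shows that $\log|\tr\rho_{te^{i\varphi}}(\gamma)|$ is asymptotic to $t^{k/p}\,\iota(\mathcal F'_{k\varphi/p},\gamma)$. Comparing with \eqref{growth} gives $k=p$ and
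\begin{equation}\label{equal}
\iota(\mathcal F_\varphi,\gamma)\,=\,\iota(\mathcal F'_\varphi,\gamma).
\end{equation}
By continuity, \eqref{equal} holds for all $\varphi$.

\medskip
\emph{Step 4: comparing the foliations.} This use of cylinder curves is in the spirit of \cite{DLR}. Let $\Omega$ be the set of angles at which (b) holds for both $q$ and $q'$. Take $\psi\in\Omega$. By (a), there are cylinder curves $\gamma_j$ of $q'$ which are leaves of $\mathcal F'_{\psi_j}$, with $\psi_j\to\psi$. After rescaling and passing to a subsequence, they converge to a nonzero measured foliation $\nu$. By \eqref{equal},
$$
\iota(\mathcal F_\varphi,\nu)=\iota(\mathcal F'_\varphi,\nu)\qquad\text{for all }\varphi,
$$
and both sides vanish at $\varphi=\psi$. By (b), the foliations $\nu$, $\mathcal F_\psi$ and $\mathcal F'_\psi$ are proportional.

Thus $\mathcal F_\varphi=a_\varphi\mathcal F'_\varphi$ for every $\varphi\in\Omega$, with $a_\varphi>0$. Given $\varphi$, choose $\psi\in\Omega$ different from $\varphi$ modulo $\pi$. The two sides of the last display are then positive, so $a_\varphi=1$. By continuity $\mathcal F_\varphi=\mathcal F'_\varphi$ for all $\varphi$, and $X=Y$ by (c).
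\end{proof}

\section{Fibers of the monodromy map}\label{se6}

In this section we prove Theorem \ref{main}, deduce a version without markings, and show that the theorem is sharp.

\begin{proof}[Proof of Theorem \ref{main}]
A system is reducible exactly when it takes values in a proper parabolic subalgebra (see \cite[Section 3]{BD}). These systems form a closed algebraic subset of $V_X$. It is a proper subset, because $g\geq2$ and $[\g,\g]$ is generated by two elements.

Let $\T'\subset\T$ be the open set $\{Y\neq X\}$ if $G$ is not abelian, and $\{H_Y\neq H_X\}$ if $G$ is a torus. We claim that
$$
Z_X=\{\delta\in V_X\,\mid\, m_X(\delta)\in R_Y\text{ for some }Y\in\T'\}
$$
is thin. Cover $\T'$ by countably many small open sets $O$. Then $Z_X$ is the union of the projections of the analytic sets
$$
\{(\delta,(Y,\delta'))\in V_X\times\mathcal V|_O\,\mid\, m_X(\delta)=m_Y(\delta')\}.
$$
If $Z_X$ is not thin, Remark \ref{strata} provides a map $F$ as in Proposition \ref{periods}, with values over $\T'$. So there is $Y\in\T'$ such that $H_Y=H_X$ and $m_X^{-1}(R_Y)$ has nonempty interior. For a torus this is already a contradiction.

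If $G$ is not abelian, Proposition \ref{closed} gives $R_X\subset R_Y$. Let $S\subset G$ be an algebraic subgroup isomorphic to $\SL$ or $\PGL$. By Remark \ref{subgroup} applied to $S$, the monodromy in $\PGL$ of every $\mathfrak{sl}(2,\C)$--system on $X$ is realized on $Y$. Since $K_X$ has no base points, there are $x,y\in H_X$ such that $xy$ has only simple zeros. Proposition \ref{line}, applied to $\left(\begin{smallmatrix}0&x\\ y&0\end{smallmatrix}\right)$, gives $Y=X$. This contradiction proves the claim.

Now take an irreducible $\delta\notin Z_X$. Statement (1) follows because $m_X$ is injective and commutes with conjugation. If $G$ is a torus and $H_Y=H_X$, then $m_Y(\delta)=m_X(\delta)$ and $m_Y$ is injective. This gives (2).

Finally, let $X$ vary. If the union of the sets $Z_X$ were not thin in $\mathcal V$, Remark \ref{strata} would show that it contains an open set. Then some $Z_X$ would have nonempty interior, which is impossible.
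\end{proof}

\begin{corollary}\label{group}
Let $G$ be nonabelian with $\dim G\geq4$, let $X\in\T$, and let $\delta\in V_X$ be very general. Suppose that a system $(Y,\delta')$ of genus $g$ has the same monodromy group as $(X,\delta)$, up to conjugation in $G$. Then there is a biholomorphism $Y\to X$ which pulls $\delta$ back to a conjugate of $\delta'$.
\end{corollary}

\begin{proof}
By \eqref{growth}, for each $\gamma\neq1$ the equation $m_X(\delta)(\gamma)=1$ defines a proper analytic subset of $V_X$. So $\rho=m_X(\delta)$ is injective. Conjugate $\rho'=m_Y(\delta')$ so that it has the same image as $\rho$. Then $\rho^{-1}\circ\rho'$ is a surjective endomorphism of $\Gamma$. Surface groups are Hopfian, so it is an automorphism, and hence it is induced by a diffeomorphism of $\Sigma$.

After changing the marking of $Y$ we thus have $\rho'=\rho$, although the new marking may reverse the orientation. The proof of Proposition \ref{periods} does not use that $X$ and $Y$ induce the same orientation on $\Sigma$. Its conclusion $H_Y=H_X$ forces them to do so, by the Riemann bilinear relations. So the orientation is reversed only for a thin set of $\delta$, and Theorem \ref{main} completes the proof.
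\end{proof}

\begin{proposition}\label{sharp}\mbox{}
\begin{enumerate}
\item For every $G$ and every $X\in\T$, the set of $\delta\in V_X$ whose monodromy is realized on some $Y$ with $H_Y\neq H_X$ lies in no proper closed analytic subset of $V_X$.
\item If $G$ is $\SL$ or $\PGL$, there is a nonempty open subset of $\Syst$ each of whose points shares its monodromy with another point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma$ be a nonseparating simple closed curve. The map $\delta\mapsto m_X(\delta)(\gamma)$ is a submersion at $0$, because its derivative there is $\delta\mapsto\int_\gamma\delta$. The elements of finite order are dense in a maximal compact subgroup of $G$, so a germ of holomorphic function at $1\in G$ vanishing on them is zero. Hence the $\delta$ for which $m_X(\delta)(\gamma)$ has finite order lie in no proper closed analytic subset.

For such a $\delta$, a nonzero power $\tau$ of the Dehn twist along $\gamma$ fixes the conjugacy class of $m_X(\delta)$. So this homomorphism is also realized on $\tau X$. Since $\tau$ acts on $H^1(\Sigma,\mathbb Z)$ with infinite order, we have $H_{\tau X}\neq H_X$. This proves (1).

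For (2), take $X$ non-hyperelliptic or of genus two. By \cite[Theorem 5.3]{BD}, we can choose $\delta$ as above such that $(X,\delta)$ is irreducible and $\Mon$ is an immersion there. Its source and target both have dimension $6g-6$. So $\Mon$ is open near $(X,\delta)$ and near $\tau\cdot(X,\delta)$. These two distinct points have the same image, and (2) follows.
\end{proof}

\begin{remark}
For $\SL$, much stronger noninjectivity is proved in \cite{LM}. For $\dim G\geq4$, we do not determine the codimension of the exceptional set in Theorem \ref{main}. Taking $m_X(\delta)(\gamma)$ in a regular conjugacy class of finite order shows that it is at most the rank of $G$.
\end{remark}

\end{document}
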